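\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Circles Minimize Integral Menger Curvature]{Monotonicity Formulas and the Minimality of Circles for Integral Menger Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

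\begin{abstract}
We prove that for every $p\geq2$, round circles are the only minimizers of the integral Menger curvature $\cM_p$ among rectifiable Jordan curves of given length in $\R^N$. This answers a question of Strzelecki, Szuma\'nska and von der Mosel. The proof averages Simon's monotonicity formula along the boundary of a least-area surface, and it bounds the excess of energy from below by the isoperimetric deficit of that surface. As a consequence, the energy $\cM_3$ of a nontrivial tame knot is more than $6/5$ times that of a circle, so that $\cM_p$ detects the unknot for $p\geq3$. Both ranges of exponents are optimal.

\medskip
\noindent{\bf Keywords:} monotonicity formula, Menger curvature, knot energy, minimal surface, isoperimetric deficit

\medskip
\noindent{\bf MSC 2020:} 53A04, 49Q15, 57K10, 28A75
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma\subset\R^N$ be a compact minimal surface with boundary $\Gamma$ and outer unit conormal $\nu$. Simon's monotonicity formula \cite{Simon93} comes from the vector field
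\[
X_\sigma(x)\coloneqq\frac{x}{\max\{\abs{x},\sigma\}^2},\qquad\sigma>0.
\]
If we center this field at $a\in\R^N$ and integrate its divergence over $\Sigma$, we get
\begin{equation}\label{eq-Simon}
\frac{2\cH^2(\Sigma\cap B_\sigma(a))}{\sigma^2}
+2\int_{\Sigma\setminus B_\sigma(a)}\frac{\abs{(x-a)^\perp}^2}{\abs{x-a}^4}\rd\cH^2
=\int_\Gamma X_\sigma(x-a)\cdot\nu\rd\cH^1.
\end{equation}
On a closed surface the mean curvature takes the place of the boundary term, and the same computation leads to the Li-Yau inequality \cite{LY82}. In the presence of a boundary, a sharp inequality requires exact control of the right hand side.

For capillary surfaces, Wang, Xia and Zhang \cite{WXZ24} obtain this control by superposition. Building on Gr\"uter-Jost \cite{GJ86} and Volkmann \cite{Volkmann16}, they add a second copy of the field, centered at the mirror image of $a$, and account for the wetted region. They then put $a$ on the boundary, where the surface has density at least $\frac12$, and arrive at the sharp lower bound for the Willmore energy. Volkmann had also observed that \eqref{eq-Simon} carries information about the curve $\Gamma$ alone. He used it to find the sharp lower bound for the $L^1$ tangent-point energy.

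Here we apply these ideas to the \emph{integral Menger curvature}
\[
\cM_p(\Gamma)\coloneqq\int_\Gamma\int_\Gamma\int_\Gamma\kappa(x,y,z)^p\rd\cH^1(x)\rd\cH^1(y)\rd\cH^1(z),
\]
where $\kappa(x,y,z)$ is the inverse of the radius of the circle through $x,y,z$, and $\kappa=0$ for collinear points. Gonzalez and Maddocks \cite{GM99} proposed $\cM_p$ as a knot energy. The study of Strzelecki, Szuma\'nska and von der Mosel \cite{SSM13} (see also the survey \cite{SM13}) left two basic questions about it open, for curves of fixed length and $p>3$. Is the round circle the unique minimizer? Does $\cM_p$ detect the unknot, in the sense that its infimum over knotted curves is larger than its infimum over unknotted ones?

\subsection{Main Result}
We answer both questions affirmatively and determine the exact range of exponents for each. We work in the following class, which contains all rectifiable Jordan curves.

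\begin{definition}\label{Defn-loop}
Let $N\geq2$. A \emph{loop of length $L>0$} is a Lipschitz map $\gamma:\R/L\Z\to\R^N$ with $\abs{\gamma'}=1$ a.e., whose image $\Gamma$ satisfies $\cH^1(\Gamma)=L$. We denote by $A$ the least mass of a compactly supported integral $2$-current bounded by $\gamma$. The \emph{isoperimetric deficit} of $\gamma$ is
\[
\delta(\gamma)\coloneqq\frac{L^2-4\pi A}{L^2+4\pi A}.
\]
\end{definition}

The condition $\cH^1(\Gamma)=L$ rules out the doubly covered segment, whose energy is zero. It is classical that $\delta(\gamma)\geq0$, see Lemma \ref{Lem-cone}.

A curve comes with no supporting hypersurface to reflect in. In place of a mirror image, we put one copy of Simon's field at every point of the curve:
\[
\cR_\sigma(x)\coloneqq\int_\Gamma X_\sigma(x-a)\rd\cH^1(a).
\]
The boundary term does not vanish for this field, but the $L^2$ norm of the field on $\Gamma$ can be computed exactly.

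\begin{theorem}[Averaged monotonicity formula]\label{Thm-formula}
Let $\gamma$ be a loop of length $L$. Let $\mu$ be the mass measure of a least-area current bounded by $\gamma$, and let $\nu$ be its generalized conormal (see Section \ref{Sec-2-1}).
\begin{enumerate}
\item For every $\sigma>0$,
\begin{equation}\label{eq-averaged}
\int_\Gamma\cR_\sigma\cdot\nu\rd\cH^1
=2\int_\Gamma\left(\frac{\mu(B_\sigma(a))}{\sigma^2}
+\int_{\R^N\setminus B_\sigma(a)}\frac{\abs{(x-a)^\perp}^2}{\abs{x-a}^4}\rd\mu(x)\right)\rd\cH^1(a),
\end{equation}
and
\begin{equation}\label{eq-flux}
\liminf_{\sigma\to0}\int_\Gamma\cR_\sigma\cdot\nu\rd\cH^1\geq\pi L.
\end{equation}
\item If $\cM_2(\Gamma)<\infty$, then
\begin{equation}\label{eq-norm}
\lim_{\sigma\to0}\int_\Gamma\abs{\cR_\sigma}^2\rd\cH^1=\frac16\cM_2(\Gamma)+\frac{\pi^2}{3}L.
\end{equation}
\end{enumerate}
\end{theorem}

For smooth curves, part (1) is essentially the computation behind Volkmann's tangent-point estimate. Part (2) rests on Melnikov's symmetrization of the Cauchy kernel \cite{Melnikov95,MV95}. The exact constant $\pi^2/3$ is due to Tolsa and Verdera \cite{TV06}, who treat planar measures of linear growth. We give a direct proof in $\R^N$ that needs no growth condition.

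Comparing the two parts gives our main theorem.

\begin{theorem}\label{Thm-circle}
Let $\gamma$ be a loop of length $L$ in $\R^N$, and let $2\leq p<\infty$. Then
\begin{equation}\label{eq-main}
L^{p-3}\cM_p(\Gamma)\geq(2\pi)^p\left(1+\frac32\delta(\gamma)\right)^{p/2}.
\end{equation}
In particular
\begin{equation}\label{eq-sharp}
L^{p-3}\cM_p(\Gamma)\geq(2\pi)^p,
\end{equation}
and equality in \eqref{eq-sharp} holds precisely for round circles.
\end{theorem}

To our knowledge, \eqref{eq-sharp} was not known for any finite $p$. Hermes \cite{Hermes12} proved that circles are critical points of $\cM_p$ and gave numerical evidence for their minimality. The restriction $p\geq2$ is necessary: for $0<p<2$ the left hand side of \eqref{eq-sharp} tends to zero along thin ellipses.

The deficit term in \eqref{eq-main} leads to an explicit threshold for unknottedness.

\begin{theorem}\label{Thm-knot}
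Let $\gamma$ be an injective loop of length $L$ in $\R^3$ that forms a nontrivial tame knot. Then for every $3\leq p<\infty$,
\[
L^{p-3}\cM_p(\Gamma)>\left(\frac65\right)^{p/3}(2\pi)^p.
\]
\end{theorem}

This includes the scale invariant exponent $p=3$. For $2\leq p<3$ there is no gap, since the infimum in every tame knot class is $(2\pi)^p$; see Proposition \ref{Prop-optimal}. We do not claim that the factor $6/5$ is optimal.

We close with some related work. Menger curvature entered harmonic analysis through \cite{Melnikov95,MV95}, and by the theorem of David and L\'eger \cite{Leger99}, sets of finite length with $\cM_2<\infty$ are rectifiable. For $p>3$, self-avoidance and regularity of curves of finite energy were established in \cite{SSM10}, and the energy space was identified by Blatt \cite{Blatt13}. Circles are known to minimize several other knot energies. These include the M\"obius energy \cite{FHW94}, many of O'Hara's energies \cite{ACFGH03}, and the energies in which one maximizes $\kappa$ over one or two of its arguments, or lets two of them coalesce \cite{SM07,SSM13,Volkmann16}. All of these are single or double integrals.

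\subsection{Organization of the Paper}
Section \ref{Sec-2} collects the facts on least-area currents that we need and proves part (1) of Theorem \ref{Thm-formula}. Section \ref{Sec-3} proves part (2), together with a lower bound for $\cM_2$ on rectifiable sets. In Section \ref{Sec-4} we deduce Theorems \ref{Thm-circle} and \ref{Thm-knot} and show that their ranges of exponents cannot be enlarged.

\section{Monotonicity Formula along a Closed Curve}\label{Sec-2}

\subsection{Set-ups}\label{Sec-2-1}
We write $B_r(a)$ for the open ball, and we follow \cite{Simon83} for currents and rectifiable sets. Integrals over one-dimensional sets, and over their products, are taken with respect to $\cH^1$ in each variable. We often omit the measure.

Let $\gamma$ be a loop of length $L$. By the area formula, $L=\int_\Gamma\#\gamma^{-1}(x)\rd\cH^1(x)$. Since $\cH^1(\Gamma)=L$, almost every point of $\Gamma$ has exactly one preimage. Hence
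\begin{equation}\label{eq-area-formula}
\int_0^tg(\gamma(s))\rd s=\int_{\gamma([0,t])}g\rd\cH^1
\end{equation}
for $0<t\leq L$ and every Borel function $g\geq0$.

We will use Wirtinger's inequality: a Lipschitz map $f:\R/\ell\Z\to\R^N$ with mean value $\bar f$ satisfies
\begin{equation}\label{eq-Wirtinger}
\int_0^\ell\abs{f-\bar f}^2\rd s\leq\frac{\ell^2}{4\pi^2}\int_0^\ell\abs{f'}^2\rd s,
\end{equation}
with equality only if $f-\bar f=u\cos(2\pi s/\ell)+v\sin(2\pi s/\ell)$ for some $u,v\in\R^N$.

The next three statements are standard. We include the proofs because our curves are only rectifiable.

\begin{lemma}\label{Lem-cone}
Every closed Lipschitz curve of length $\ell$ bounds a compactly supported integral current of mass at most $\ell^2/4\pi$. In particular $\delta(\gamma)\geq0$ for every loop $\gamma$. If $\delta(\gamma)=0$, then $\gamma$ is a round circle.
\end{lemma}

\begin{proof}
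Let $f$ parametrize the curve by arc length. The cone $(r,s)\mapsto\bar f+r(f(s)-\bar f)$, $0\leq r\leq1$, is bounded by the curve. By the Cauchy-Schwarz inequality and \eqref{eq-Wirtinger}, its mass is at most
\[
\frac12\int_0^\ell\abs{f-\bar f}\rd s\leq\frac12\,\ell^{1/2}\left(\frac{\ell^3}{4\pi^2}\right)^{1/2}=\frac{\ell^2}{4\pi}.
\]
If $\delta(\gamma)=0$, then $f=\gamma$ gives equality in \eqref{eq-Wirtinger}. As $\gamma$ has constant speed, the vectors $u$ and $v$ are orthogonal and have the same length.
\end{proof}

Among the compactly supported integral $2$-currents bounded by a loop $\gamma$, there is one of least mass \cite[Section 34]{Simon83}. We fix such a current $T$ and denote its mass measure by $\mu$, so that $\M(T)=\mu(\R^N)=A$. The symbols $\Div_\Sigma$ and $(\cdot)^\perp$ refer to the approximate tangent plane of $T$, which exists $\mu$-a.e.

\begin{proposition}\label{Prop-first-variation}
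There is a Borel vector field $\nu:\Gamma\to\R^N$ with $\abs{\nu}\leq1$ such that
\begin{equation}\label{eq-first-variation}
\int\Div_\Sigma X\rd\mu=\int_\Gamma X\cdot\nu
\end{equation}
for every smooth vector field $X$ on $\R^N$. In particular,
\begin{equation}\label{eq-position}
\int_\Gamma x\cdot\nu=2A.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $X$ has compact support. Put $\phi_t(x)=h(t,x)=x+tX(x)$. By the homotopy formula, the current $(\phi_t)_\sharp T-h_\sharp([0,t]\times\partial T)$ has boundary $\partial T$. As $t\searrow0$, its mass is at most
\[
\M(T)+t\int\Div_\Sigma X\rd\mu+t\int_\Gamma\abs{X}+O(t^2).
\]
Using the minimality of $T$ for both $X$ and $-X$, we obtain
\[
\left|\int\Div_\Sigma X\rd\mu\right|\leq\int_\Gamma\abs{X}.
\]
The Hahn-Banach theorem and the duality of $L^1$ and $L^\infty$ now provide $\nu$. The choice $X(x)=x$ gives \eqref{eq-position}.
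\end{proof}

We call $\nu$ the \emph{generalized conormal} of $T$.

\begin{lemma}\label{Lem-density}
For $\cH^1$-a.e. $a\in\Gamma$,
\[
\liminf_{\sigma\to0}\frac{\mu(B_\sigma(a))}{\sigma^2}\geq\frac\pi2.
\]
\end{lemma}

\begin{proof}
Almost every $a\in\Gamma$ has a single preimage $s_0$, which is a Lebesgue point of $\gamma'$ and at which $e\coloneqq\gamma'(s_0)$ is a unit vector. Fix such a point and translate so that $a=0$ and $s_0=0$. For small $\sigma$ we then have $\gamma^{-1}(B_\sigma(0))\subset(-2\sigma,2\sigma)$. On $(-2,2)$, the curves $\gamma_\sigma(s)=\sigma^{-1}\gamma(\sigma s)$ converge uniformly to $s\mapsto se$, and $\gamma_\sigma'\to e$ in $L^1$.

Let $f$ be a smooth function on $\mathbb{S}^{N-1}$ with $\abs{\nabla f}\leq1$, and let $\chi\in C_c^\infty((0,1))$ satisfy $0\leq\chi\leq1$. With $r=\abs{x}$, consider the smooth $1$-form
\[
\omega=f(x/r)\chi(r)\,r\rd r.
\]
It is supported in $B_1(0)$, and $\abs{{\rm d}\omega}\leq1$. If $T_\sigma$ denotes the image of $T$ under $x\mapsto x/\sigma$, then
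\[
\frac{\mu(B_\sigma(0))}{\sigma^2}\geq T_\sigma({\rm d}\omega)=\int_{-2}^2\gamma_\sigma^*\omega
\longrightarrow\big(f(e)-f(-e)\big)\int_0^1\chi(r)r\rd r.
\]
We can make $f(e)-f(-e)$ arbitrarily close to $\pi$ by smoothing the spherical distance from $-e$, and we can make the last integral arbitrarily close to $\frac12$.
\end{proof}

\subsection{An Averaged Monotonicity Formula}

\begin{proof}[Proof of Theorem \ref{Thm-formula}, (1)]
Fix $a\in\R^N$. Differentiation along a $2$-plane gives
\[
\Div_\Sigma X_\sigma(x-a)=
\begin{cases}
\dfrac{2}{\sigma^2},&\abs{x-a}<\sigma,\\[2ex]
\dfrac{2\abs{(x-a)^\perp}^2}{\abs{x-a}^4},&\abs{x-a}>\sigma.
\end{cases}
\]
The field $X_\sigma(\cdot-a)$ is Lipschitz. Its mollifications converge uniformly, and their derivatives converge boundedly away from $\partial B_\sigma(a)$. So if $\mu(\partial B_\sigma(a))=0$, then \eqref{eq-first-variation} yields
\begin{equation}\label{eq-one-center}
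\frac{2\mu(B_\sigma(a))}{\sigma^2}
+2\int_{\R^N\setminus B_\sigma(a)}\frac{\abs{(x-a)^\perp}^2}{\abs{x-a}^4}\rd\mu
=\int_\Gamma X_\sigma(x-a)\cdot\nu(x)\rd\cH^1(x).
\end{equation}
This covers all but countably many $\sigma$. Both sides are left continuous in $\sigma$, so \eqref{eq-one-center} holds for every $\sigma>0$.

Integrating over $a\in\Gamma$ and using Fubini's theorem, we obtain \eqref{eq-averaged}. The second term on the right of \eqref{eq-averaged} is nonnegative. Hence \eqref{eq-flux} follows from Fatou's lemma and Lemma \ref{Lem-density}.
\end{proof}

\section{Menger Curvature and the Averaged Field}\label{Sec-3}

\subsection{Set-ups}
Throughout this section, $E\subset\R^N$ is a bounded, countably $1$-rectifiable Borel set with $\cH^1(E)<\infty$. We define $\cM_2(E)$ by the same triple integral as before, and we set
\[
\cR^E_\sigma(x)\coloneqq\int_EX_\sigma(x-a)\rd\cH^1(a),
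\qquad
\theta^E_r(x)\coloneqq\frac{\cH^1(E\cap B_r(x))}{r}.
\]
At $\cH^1$-a.e. $x\in E$ there is an approximate tangent line $\ell_x$ \cite[Section 11]{Simon83}. This means that
\begin{equation}\label{eq-tangent}
\lambda_{x,\sigma}\coloneqq\cH^1\llcorner\frac{E-x}{\sigma}\ \rightharpoonup\ \cH^1\llcorner\ell_x
\qquad\text{as }\sigma\to0,
\end{equation}
in the sense of Radon measures. At such a point $\theta^E_r(x)\to2$ as $r\to0$.

For three points $x,y,z$ we denote by $d$ the largest and by $d_*$ the smallest of their mutual distances. Define the symmetric function
\begin{align*}
P_\sigma(x,y,z)\coloneqq{}&X_\sigma(x-y)\cdot X_\sigma(x-z)+X_\sigma(y-x)\cdot X_\sigma(y-z)\\
&+X_\sigma(z-x)\cdot X_\sigma(z-y).
\end{align*}
By Fubini's theorem,
\begin{equation}\label{eq-symmetrize}
3\int_E\abs{\cR^E_\sigma}^2=\iiint_{E^3}P_\sigma.
\end{equation}
The first item of the following lemma is Melnikov's identity \cite{Melnikov95}.

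\begin{lemma}\label{Lem-kernel}
The function $P_\sigma$ has the following properties.
\begin{enumerate}
\item If $d_*\geq\sigma$, then $P_\sigma=\frac12\kappa^2$.
\item $\abs{P_\sigma}\leq3/\sigma^2$ everywhere.
\item If $d_*<\sigma$ and $d\geq3\sigma$, then $\abs{P_\sigma}\leq3/d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the triangle have side lengths $a,b,c$ and area $\Delta$, so that $\kappa=4\Delta/(abc)$. The law of cosines and Heron's formula give
\[
P_\sigma=\sum_{\rm cyclic}\frac{b^2+c^2-a^2}{2b^2c^2}
=\frac{\sum_{\rm cyclic}a^2(b^2+c^2-a^2)}{2a^2b^2c^2}
=\frac{16\Delta^2}{2a^2b^2c^2}=\frac12\kappa^2.
\]

(2) This holds because $\abs{X_\sigma}\leq1/\sigma$.

(3) We may assume that $\abs{x-y}<\sigma$. Put $u=x-z$ and $v=y-z$. One of $\abs{u},\abs{v}$ equals $d$, and the other is at least $d-\sigma\geq\frac23d>\sigma$. Therefore
\[
P_\sigma=X_\sigma(x-y)\cdot\left(\frac{u}{\abs{u}^2}-\frac{v}{\abs{v}^2}\right)+\frac{u\cdot v}{\abs{u}^2\abs{v}^2}.
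\]
The vector in parentheses has length $\abs{x-y}/(\abs{u}\abs{v})$. It follows that $\abs{P_\sigma}\leq2/(\abs{u}\abs{v})\leq3/d^2$.
\end{proof}

\subsection{The Norm of the Averaged Field}
We first work under the additional assumption that the functions $(\theta_r^E)^2$ are uniformly integrable on $E$:
\begin{equation}\label{eq-UI}
\lim_{k\to\infty}\ \sup_{r>0}\int_{E\cap\{\theta^E_r>k\}}(\theta^E_r)^2=0.
\end{equation}

\begin{proposition}\label{Prop-norm}
If $\cM_2(E)<\infty$ and \eqref{eq-UI} holds, then
\[
\lim_{\sigma\to0}\int_E\abs{\cR^E_\sigma}^2=\frac16\cM_2(E)+\frac{\pi^2}{3}\cH^1(E).
\]
\end{proposition}

\begin{proof}
Write $\theta_r=\theta^E_r$. By \eqref{eq-UI}, the number $K_E\coloneqq\sup_{r>0}\int_E\theta_r^2$ is finite. Fix $\Lambda\geq3$ and divide $E^3$ into the sets
\[
G_1=\{d_*\geq\sigma\},\quad
G_2=\{d_*<\sigma,\ d\geq\Lambda\sigma\},\quad
G_3=\{d_*<\sigma,\ d<\Lambda\sigma\}.
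\]

\noindent{\bf On $G_1$.} By Lemma \ref{Lem-kernel}(1) and monotone convergence,
\[
\lim_{\sigma\to0}\iiint_{G_1}P_\sigma=\frac12\cM_2(E).
\]

\noindent{\bf On $G_2$.} At the cost of a factor $3$, we may restrict to triples with $\abs{x-y}<\sigma$. Let $r_j=2^j\Lambda\sigma$ for $j\geq1$. If $r_j/2\leq d<r_j$, then $z\in B_{r_j}(x)$, and $\abs{P_\sigma}\leq12/r_j^2$ by Lemma \ref{Lem-kernel}(3). Hence
\[
\iiint_{G_2}\abs{P_\sigma}
\leq3\sum_{j\geq1}\frac{12\sigma}{r_j}\int_E\theta_\sigma\theta_{r_j}
\leq\frac{36K_E}{\Lambda}.
\]

\noindent{\bf On $G_3$.} Let $g(y,z)=P_1(0,y,z)$ if the triple $(0,y,z)$ has $d_*<1$ and $d<\Lambda$, and let $g(y,z)=0$ otherwise. By scaling,
\[
\iiint_{G_3}P_\sigma=\int_E\rho_\sigma,
\qquad
\rho_\sigma(x)\coloneqq\iint g(y,z)\rd\lambda_{x,\sigma}(y)\rd\lambda_{x,\sigma}(z).
\]
The function $g$ is bounded and has bounded support. It is continuous except where one of $\abs{y},\abs{z},\abs{y-z}$ belongs to $\{1,\Lambda\}$. For a line $\ell$ through the origin, this exceptional set is null in $\ell\times\ell$. Thus \eqref{eq-tangent} implies
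\[
\rho_\sigma(x)\longrightarrow c_\Lambda\coloneqq\iint_{\ell\times\ell}g
\qquad\text{for a.e. }x\in E.
\]
By rotational invariance, the constant $c_\Lambda$ depends only on $\Lambda$. Lemma \ref{Lem-kernel}(2) gives $\abs{\rho_\sigma}\leq3\Lambda^2\theta_{\Lambda\sigma}^2$. So \eqref{eq-UI} and Vitali's convergence theorem show that $\int_E\rho_\sigma\to c_\Lambda\cH^1(E)$.

Inserting the three contributions into \eqref{eq-symmetrize}, we find
\begin{equation}\label{eq-Lambda}
\limsup_{\sigma\to0}\left|3\int_E\abs{\cR^E_\sigma}^2-\frac12\cM_2(E)-c_\Lambda\cH^1(E)\right|\leq\frac{36K_E}{\Lambda}.
\end{equation}

It remains to show that $c_\Lambda\to\pi^2$ as $\Lambda\to\infty$. We apply \eqref{eq-Lambda} to a unit circle $C$ centered at the origin, for which $\theta^C_r$ is uniformly bounded. For $x\in C$, symmetry shows that $\cR^C_\sigma(x)$ is a multiple of $x$, with a factor independent of $x$. Since $(x-a)\cdot x=\frac12\abs{x-a}^2$ for $a\in C$, this factor is
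\[
\frac12\int_C\frac{\abs{x-a}^2}{\max\{\abs{x-a},\sigma\}^2}\rd\cH^1(a)\longrightarrow\pi.
\]
Moreover $\cM_2(C)=8\pi^3$. Thus \eqref{eq-Lambda} becomes $\abs{6\pi^3-4\pi^3-2\pi c_\Lambda}\leq36K_C/\Lambda$, as required.
\end{proof}

\subsection{Removing the Density Assumption}
Testing $\cR^E_\sigma$ against the position vector gives a quantity that depends, in the limit, only on the length of $E$. Indeed, $X_\sigma$ is odd, so for every $c\in\R^N$,
\begin{equation}\label{eq-balance}
\int_E\cR^E_\sigma(x)\cdot(x-c)
=\frac12\iint_{E^2}X_\sigma(x-y)\cdot(x-y)
\longrightarrow\frac12\cH^1(E)^2
\end{equation}
as $\sigma\to0$, by monotone convergence. The next estimate combines \eqref{eq-balance} with the Cauchy-Schwarz inequality, as in Voiculescu's free Cram\'er-Rao inequality for measures on the line \cite{Voiculescu93}. It does not assume \eqref{eq-UI}.

\begin{proposition}\label{Prop-moment}
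Let $m=\cH^1(E)>0$. For every $c\in\R^N$,
\begin{equation}\label{eq-moment}
\frac{m^4}{4}\leq\left(\frac16\cM_2(E)+\frac{\pi^2}{3}m\right)\int_E\abs{x-c}^2.
\end{equation}
In particular, if $E\subset B_\rho(c)$ and $m\geq2\pi\rho$, then $m^3/\rho^2\leq\cM_2(E)$.
\end{proposition}

\begin{proof}
We may assume that $\cM_2(E)<\infty$. The sets
\[
E_j=\{x\in E:\theta^E_r(x)\leq j\text{ for all }r>0\}
\]
are Borel, because $\theta_r^E$ is lower semicontinuous. They increase with $j$, and by \eqref{eq-tangent} they exhaust $E$ up to a null set. On $E_j$ we have $\theta_r^{E_j}\leq j$, so Proposition \ref{Prop-norm} applies to $E_j$. Together with \eqref{eq-balance} and the Cauchy-Schwarz inequality, it gives \eqref{eq-moment} for $E_j$. Letting $j\to\infty$ proves \eqref{eq-moment} for $E$.

If $E\subset B_\rho(c)$ and $m\geq2\pi\rho$, then \eqref{eq-moment} implies
\[
\frac{m^3}{4\rho^2}\leq\frac16\cM_2(E)+\frac{\pi^2}{3}m\leq\frac16\cM_2(E)+\frac{m^3}{12\rho^2},
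\]
which is the second assertion.
\end{proof}

\begin{proposition}\label{Prop-UI}
If $\cM_2(E)<\infty$, then \eqref{eq-UI} holds.
\end{proposition}

\begin{proof}
For $r>0$ let $Z_r=\{x\in E:\theta^E_r(x)>4\pi\}$. Choose a maximal set of points $x_i\in Z_r$ with mutual distances at least $r$. The balls $B_r(x_i)$ cover $Z_r$, and no point lies in more than $5^N$ of the balls $B_{2r}(x_i)$.

Put $F_i=E\cap B_{2r}(x_i)$ and $m_i=\cH^1(F_i)$. Then $m_i>4\pi r$, so Proposition \ref{Prop-moment} gives $m_i^3\leq4r^2\cM_2(F_i)$. On $B_r(x_i)$ we have $\theta^E_r\leq m_i/r$. Therefore
\[
\int_{Z_r}(\theta^E_r)^2\leq\sum_i\frac{m_i^3}{r^2}\leq4\sum_i\cM_2(F_i)
\leq4\cdot5^N\iiint_{E^3\cap\{d<4r\}}\kappa^2.
\]
Given $\ep>0$, dominated convergence provides $r_0>0$ such that the right hand side is less than $\ep$ for $r\leq r_0$. For $r>r_0$ we have $\theta^E_r\leq\cH^1(E)/r_0$. Hence the supremum in \eqref{eq-UI} is at most $\ep$ once $k\geq\max\{4\pi,\cH^1(E)/r_0\}$.
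\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-formula}, (2)]
Apply Proposition \ref{Prop-UI} and then Proposition \ref{Prop-norm} to $E=\Gamma$.
\end{proof}

\section{Sharp Inequalities for Integral Menger Curvature}\label{Sec-4}

The quantities $L^{p-3}\cM_p(\Gamma)$ and $\delta(\gamma)$ are invariant under similarities. By H\"older's inequality,
\begin{equation}\label{eq-Holder}
p\longmapsto\big(L^{p-3}\cM_p(\Gamma)\big)^{1/p}\quad\text{is nondecreasing on }(0,\infty).
\end{equation}

\subsection{Minimality of Circles}

\begin{proof}[Proof of Theorem \ref{Thm-circle}]
By \eqref{eq-Holder} it suffices to prove \eqref{eq-main} for $p=2$, and we may assume that $\cM_2(\Gamma)<\infty$. We normalize so that $L=2\pi$ and $\gamma$ has mean value $0$.

We test $\cR_\sigma$ against the field $\nu+x$ on $\Gamma$. From \eqref{eq-flux} and \eqref{eq-balance},
\[
\liminf_{\sigma\to0}\int_\Gamma\cR_\sigma\cdot(\nu+x)\geq\pi L+\frac12L^2=4\pi^2.
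\]
From $\abs{\nu}\leq1$, \eqref{eq-position} and \eqref{eq-Wirtinger},
\[
\int_\Gamma\abs{\nu+x}^2=\int_\Gamma\abs{\nu}^2+2\int_\Gamma x\cdot\nu+\int_\Gamma\abs{x}^2\leq4(\pi+A).
\]
The Cauchy-Schwarz inequality and \eqref{eq-norm} therefore give
\[
16\pi^4\leq4(\pi+A)\left(\frac16\cM_2(\Gamma)+\frac{2\pi^3}{3}\right).
\]
Since $\delta(\gamma)=(\pi-A)/(\pi+A)$, this can be written as
\[
\cM_2(\Gamma)\geq8\pi^3\left(\frac{3\pi}{\pi+A}-\frac12\right)=8\pi^3\left(1+\frac32\delta(\gamma)\right),
\]
which is \eqref{eq-main}.

By Lemma \ref{Lem-cone} we have $\delta(\gamma)\geq0$, and \eqref{eq-sharp} follows. Equality in \eqref{eq-sharp} forces $\delta(\gamma)=0$, so $\gamma$ is a round circle by the same lemma. Conversely, $\kappa=2\pi/L$ almost everywhere on a round circle, so equality holds.
\end{proof}

\begin{remark}
The weaker inequality \eqref{eq-sharp} has a second proof that involves no spanning surface. Apply Proposition \ref{Prop-moment} to $E=\Gamma$, with $c$ the center of mass, and use \eqref{eq-Wirtinger}. This gives $\cM_2(\Gamma)\geq4\pi^2L$. What the monotonicity formula adds is the deficit term in \eqref{eq-main}, which we use in the next subsection.
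\end{remark}

\subsection{An Energy Gap for Knotted Curves}
The \emph{distortion} of an injective loop $\gamma$ is
\[
\sup_{s\neq s'}\frac{{\rm dist}_{\R/L\Z}(s,s')}{\abs{\gamma(s)-\gamma(s')}}.
\]
Denne and Sullivan \cite{DS09} proved that every rectifiable curve in $\R^3$ forming a nontrivial tame knot has distortion at least $5\pi/3$. This is the only fact about knots that we need.

\begin{proposition}\label{Prop-distortion}
If an injective loop in $\R^N$ has distortion at least $5\pi/3$, then $\cM_3(\Gamma)>\frac65(2\pi)^3$.
\end{proposition}

\begin{proof}
We may assume that $L=1$ and $\cM_3(\Gamma)<\infty$. Since $3/(5\pi)<0.192$, we can shift the parameter so that
\[
\abs{\gamma(t)-\gamma(0)}=\lambda t\qquad\text{for some }0<t\leq\tfrac12\text{ and }0<\lambda\leq0.192.
\]

\noindent{\bf Step 1. The whole curve.} The chord from $\gamma(0)$ to $\gamma(t)$ splits $\gamma$, as a cycle, into two closed curves of lengths $t+\lambda t$ and $1-t+\lambda t$. We fill each of them by Lemma \ref{Lem-cone}. As $\lambda\leq\frac15$ and $t\leq\frac12$,
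\[
4\pi A\leq\left(\frac{6t}{5}\right)^2+\left(1-\frac{4t}{5}\right)^2
=1-\frac85t+\frac{52}{25}t^2\leq1-\frac{14}{25}t.
\]
Hence $\delta(\gamma)\geq\frac12(1-4\pi A)\geq\frac{7}{25}t$, and \eqref{eq-main} gives
\begin{equation}\label{eq-step1}
\cM_2(\Gamma)\geq4\pi^2\left(1+\frac{21}{50}t\right).
\end{equation}

\noindent{\bf Step 2. The short arc.} Let $E=\gamma([0,t])$. By \eqref{eq-area-formula}, $\cH^1(E)=t$. On $[0,t]$ write $\gamma(s)=sv+f(s)$, where $v=(\gamma(t)-\gamma(0))/t$. Then $\abs{v}=\lambda$, $f(0)=f(t)$ and $\int_0^t\abs{f'}^2\rd s=(1-\lambda^2)t$.

Let $c$ be the mean value of $\gamma$ on $[0,t]$. The triangle inequality in $L^2$ and \eqref{eq-Wirtinger} give
\[
\left(\int_E\abs{x-c}^2\right)^{1/2}
\leq\frac{t^{3/2}}{2\pi}\left(\frac{\pi\lambda}{\sqrt3}+\sqrt{1-\lambda^2}\right)
\leq\frac{t^{3/2}}{2\pi}\cdot\frac43.
\]
For the last inequality, note that the expression in parentheses increases on $[0,0.192]$, and that its value at $0.192$ is less than $0.349+0.982<\frac43$. Now \eqref{eq-moment} yields $\frac16\cM_2(E)+\frac{\pi^2}{3}t\geq\frac{9\pi^2}{16}t$, that is,
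\begin{equation}\label{eq-step2}
\cM_2(E)\geq4\pi^2b^2t,\qquad b\coloneqq\sqrt{11/32}.
\end{equation}

\noindent{\bf Step 3. Conclusion.} Put $w=\kappa^2/(4\pi^2)$ and $\psi(w)=w^{3/2}-\frac32w+\frac12$. The function $\psi$ is convex and nonnegative on $[0,\infty)$, and it increases on $[1,\infty)$. By \eqref{eq-step2}, the mean value of $w$ over $E^3$ is at least $b^2/t^2>1$. Jensen's inequality gives
\[
\iiint_{\Gamma^3}\psi(w)\geq\iiint_{E^3}\psi(w)\geq t^3\psi(b^2/t^2)\geq b^3-\frac32b^2t=b^3-\frac{33}{64}t.
\]
Combining this with \eqref{eq-step1}, we get
\[
\frac{\cM_3(\Gamma)}{(2\pi)^3}
=\frac32\iiint_{\Gamma^3}w-\frac12+\iiint_{\Gamma^3}\psi(w)
\geq1+b^3+\left(\frac{63}{100}-\frac{33}{64}\right)t>1+b^3.
\]
Finally $b^6=1331/32768>1/25$, so $b^3>\frac15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-knot}]
The case $p=3$ follows from Proposition \ref{Prop-distortion} and the theorem of Denne and Sullivan. The case $p>3$ then follows from \eqref{eq-Holder}.
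\end{proof}

\subsection{Optimality of the Exponents}

\begin{proposition}\label{Prop-optimal}
\leavevmode
\begin{enumerate}
\item For $0<p<2$, the infimum of $L^{p-3}\cM_p$ over ellipses is $0$.
\item For $2\leq p<3$, the infimum of $L^{p-3}\cM_p$ over the smooth curves in any tame knot class of $\R^3$ is $(2\pi)^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We denote by $C$ constants that do not depend on $\ep$.

(1) By \eqref{eq-Holder} we may assume that $1<p<2$. Let $\Gamma_\ep$ be an ellipse with semi-axes $1$ and $\ep<1$. Its length lies between $4$ and $2\pi$. By convexity, $\cH^1(\Gamma_\ep\cap B_r(x))\leq2\pi r$ for all $x$ and $r$.

Label three distinct points of $\Gamma_\ep$ so that $a\coloneqq\abs{x-y}\leq b\coloneqq\abs{x-z}\leq\abs{y-z}$. Then $\kappa=2h/(ab)$, where $h$ is the altitude from $x$. This is the shortest altitude, so it equals the minimal width of the triangle. Hence $h\leq\min\{a,2\ep\}$ and
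\[
\kappa\leq\frac2b\min\left\{1,\frac{2\ep}{a}\right\}.
\]
We integrate first in $y$ and then in $z$, using the bound on the length in balls each time:
\[
\cM_p(\Gamma_\ep)\leq C\iint_{\Gamma_\ep^2}\frac{\min\{\abs{x-z},\ep\}}{\abs{x-z}^p}
\leq C\int_0^\infty\frac{\min\{r,\ep\}}{r^p}\rd r\leq C\ep^{2-p}.
\]
This tends to $0$ with $\ep$.

(2) The lower bound is \eqref{eq-sharp}. For the upper bound we tie a small knot into a circle. Represent the knot class by a long knot, that is, a smooth embedding $\zeta:\R\to\R^3$ with $\zeta(s)=(s,0,0)$ for $\abs{s}\geq1$. Let
\[
\Phi(x_1,x_2,x_3)=\big((1-x_2)\cos x_1,\ (1-x_2)\sin x_1,\ x_3\big),
\]
and put $\gamma_\ep(s)=\Phi(\ep\zeta(s/\ep))$ for $\abs{s}\leq\pi$. For small $\ep$, this is a smooth embedding of $\R/2\pi\Z$ in the given knot class, and it agrees with the unit circle for $\abs{s}\geq\ep$. Its bi-Lipschitz constant is bounded independently of $\ep$, its length tends to $2\pi$, and $\abs{\gamma_\ep''}\leq C/\ep$.

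Three distinct points of this curve can be written as $y_i=\gamma_\ep(s_i)$ with $s_1<s_2<s_3\leq s_1+\frac{4\pi}{3}$. In terms of divided differences,
\[
(y_2-y_1)\wedge(y_3-y_1)=(s_2-s_1)(s_3-s_1)(s_3-s_2)\ \gamma_\ep[s_1,s_2]\wedge\gamma_\ep[s_1,s_2,s_3].
\]
Together with the bi-Lipschitz bound, this shows that $\kappa\leq C/\ep$. We also have $\kappa\leq2/d$ for every triple. So the triples with at least one point in $\gamma_\ep([-\ep,\ep])$ contribute at most
\[
C\ep\left(\ep^{2-p}+\int_\ep^{4}r^{1-p}\rd r\right)
\]
to $\cM_p$. This tends to $0$ because $p<3$. The remaining triples lie on the unit circle and contribute at most $(2\pi)^3$.
\end{proof}

\end{document}
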